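\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{example}{Example}

\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A Fair-Share Proof for the Competitive Secretary Problem\\ with Deferred Selections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ezra, Feldman and Kupfer studied a secretary game in which $k$ agents may select any past award that nobody has taken. Their main theorem concerns random tie-breaking: a time-threshold strategy guarantees a winning probability of $\frac1k$, it is essentially the only subgame perfect behavior, and it yields a $\frac{k-1}{k}$ fraction of the optimal welfare. We give a short proof. The active agents are viewed as dividing a pot, namely the ranks of the best unassigned awards, and one identity about this pot replaces the four coupled recursions of the original proof. A counting argument gives the welfare bound, slightly improved to $\frac{k}{k+1}$. The uniqueness claims of the original statement need three small corrections, and we show by examples that these are necessary.
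\end{abstract}

\section{Introduction}
\label{sec:intro}

The secretary problem \cite{Ferguson} asks for the best of $n$ awards that are inspected in random order, when a rejected award cannot be recalled. With recall, a single decision maker has nothing to decide, since she can wait for the end.

\paragraph{Competing Agents.}
Waiting becomes risky once there are rivals. In the game of Ezra, Feldman and Kupfer \cite{EFK}, an award stays available until one of $k$ agents takes it. Each agent cares first about her chance of finishing ahead of all the others, next about her chance of finishing second, and so on. We reprove the main theorem of \cite{EFK}, which solves this game when conflicts over an award are settled by a uniform lottery (Theorems 3.1 and 3.2 in the arXiv version). Their separate results on ranked tie-breaking are not treated here.

\subsection{Our Results and Techniques}

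\begin{theorem*}(Theorems \ref{thm:main} and \ref{thm:welfare})
Under random tie-breaking, a time-threshold strategy $\sigma$ guarantees a distribution over places that is lexicographically at least $(\frac1k,\ldots,\frac1k)$, against arbitrary opponents. Up to explicitly listed indifferences, the unique subgame perfect equilibrium is for everyone to play $\sigma$. The expected welfare of this profile is at least a $\frac{k}{k+1}>\frac{k-1}{k}$ fraction of the optimum.
\end{theorem*}

The proof in \cite{EFK} distinguishes four states, according to which of the two best awards so far are available. It gives formulas bounding the chances of first and second place in each state, and verifies them by a joint induction with seven base cases and ten inductive computations.

We use one quantity for all states and all places. When $\ell$ agents are active, the \emph{pot} consists of the ranks of the $\ell$ best unassigned awards, including awards that have not arrived, and the \emph{share} is a $\frac1\ell$ fraction of the pot. An arrival does not change the pot, so there is no recursion in time to solve. Taking the best award so far removes one element from the pot, and the threshold strategy takes it exactly when that element is worth more than the share, up to ties. Whether she takes it or leaves it to others, the agent keeps her share. The same argument covers opponents who select inferior awards and subgames off the equilibrium path.

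For the welfare, we compare the assigned awards with the earliest arrivals among the top $k$. This comparison and a first-moment count replace the monotonicity argument and the exponential estimates of \cite{EFK}.

The guarantee, the equilibrium property and the welfare bound are proved as stated in \cite{EFK} or in stronger form. The claims that \emph{no other} strategies have the first two properties are false as literally stated there. Two indifferences are missing from the list, and a mistake made only after an opponent's mistake need not destroy the guarantee. We prove the corrected claims; see Examples \ref{ex:ties} and \ref{ex:offpath}.

\subsection{Related Work}

\paragraph{Competing Agents.}
The closest work is \cite{EFK}, and we know of no other proof of its theorem. Besides the model and the strategy, we take from it the use of backward induction, the comparison of selecting and passing through first and then second place, the passage from a guarantee to a characterization of equilibria, and the idea of counting the selections made before a top award arrives. Competition with immediate decisions was studied by Immorlica, Kleinberg and Mahdian \cite{IKM} and by Karlin and Lei \cite{KL}. For awards drawn from known distributions, see \cite{EFK2} and, for two agents with recall, Gensbittel, Pizarro and Renault \cite{GPR}.

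\paragraph{Fair Division.}
Claiming a piece once it is worth a proportional share, and otherwise being content to divide the remainder, is the principle of the Banach--Knaster procedure \cite{Steinhaus} and of the moving knife of Dubins and Spanier \cite{DS}. We borrow this principle. Our contribution is to identify the cake for this game. No result from the literature is used in the proofs.

\subsection{Paper's Structure}
Section \ref{sec:model} fixes the model, Section \ref{sec:random} contains all proofs and examples, and Section \ref{sec:future} closes with a discussion.

\section{Model}
\label{sec:model}

There are $k$ agents and $n\ge k$ awards $y_1\ge\dots\ge y_n\ge0$. The award $y_r$ has \emph{rank} $r$, and awards are compared by rank. They arrive in a uniformly random order $v_1,\ldots,v_n$. As usual in secretary problems, agents see only the relative order of the awards that have arrived.

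An agent is \emph{active} until she is assigned an award. An award is \emph{available} if it has arrived and is unassigned. In each round $t=1,2,\ldots$, after $v_t$ arrives (if $t\le n$), the active agents simultaneously pass or select one available award each. Every selected award goes to a uniformly random agent among those who selected it. Rounds continue past time $n$ while some agent is active.

A \emph{history} $h$ records the current time $t$, the relative order seen so far, and the assignments made in each earlier round. We write $\ell$ for the number of active agents, so $k-\ell$ awards are assigned. A strategy maps histories to moves, possibly at random. Given a history, all arrival orders consistent with it are equally likely.

An agent takes \emph{place} $j$ if her award is the $j^{th}$ best among those eventually assigned; an agent who never gets an award takes no place. Her \emph{utility} $p^i(S)\in\mathbb{R}^k$ under a profile $S=(S_i,S_{-i})$ lists her probabilities of taking places $1,\ldots,k$. In the subgame starting at $h$ it is denoted $p^i(S\mid h)$. Let $e_j$ be the $j^{th}$ unit vector and $u=(\frac1k,\ldots,\frac1k)$. Utilities are compared in the lexicographic order $\preceq$. Inequalities in this order can be added and multiplied by positive scalars, and a sum is strict if one summand is.

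\paragraph{Equilibrium notions.}
A profile $S$ is a \emph{subgame perfect equilibrium} (SPE) if $p^i(S_i',S_{-i}\mid h)\preceq p^i(S\mid h)$ for all histories $h$, agents $i$ and strategies $S'_i$.

\section{Random Tie-Breaking}
\label{sec:random}

Call the best award that has arrived the \emph{leader}. Let $\cS$ be the set of strategies that obey the following rules at every history. The first three apply when $\ell\ge2$.
\begin{enumerate}
\item[(R1)] If $t\ge n$, select the best available award.
\item[(R2)] If $t<n$, select nothing other than the leader. If the leader is available, select it when $t>n/\ell$ and pass when $t<n/\ell$.
\item[(R3)] If $t=n/\ell$ and the leader is available, select it when $\ell=2$ and pass when $\ell\ge3$. As exceptions, both moves are allowed if $t=1$, or if $\ell=2$ and the second best award so far is available.
\item[(R4)] If $\ell=1$, wait until $t\ge n$ and select the best available award. As an exception, any continuation that almost surely yields the same place is allowed.
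\end{enumerate}
The strategy $\sigma$ of \cite{EFK} is the member of $\cS$ that uses none of the exceptions.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $S_i\in\cS$, then $p^i(S_i,S_{-i})\succeq u$ for every $S_{-i}$.
\item[(b)] A profile is an SPE if and only if all its strategies belong to $\cS$. Every agent then has utility $u$.
\item[(c)] Suppose that $S_i$ breaks a rule at $h$ and the other strategies of $S$ belong to $\cS$. Then $p^i(S\mid h)$ is strictly less than what $\sigma$ guarantees from $h$. If $S$ reaches $h$ with positive probability, then $p^i(S)\prec u$.
\end{enumerate}
\end{theorem}

At any moment with $\ell\ge1$ active agents, let $r_1<\dots<r_\ell$ be the ranks of the $\ell$ best unassigned awards, \emph{whether or not they have arrived}. We call this random set the \emph{pot}. Only $k-\ell$ awards are assigned, so $r_\ell\le k$. The \emph{share} is
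\[
s=\frac1\ell\,\E\left[e_{r_1}+\dots+e_{r_\ell}\right],
\]
where expectations and probabilities are conditioned on what has been observed. We write $s(h)$ for the share at $h$. Initially $s=u$. Directly from the definition,
\begin{equation}\label{eq:coord}
s_j=\tfrac1\ell\Pr[y_j\text{ is unassigned}]\qquad\text{for }j\le\ell .
\end{equation}

\begin{observation}\label{obs:pot}
\leavevmode
\begin{enumerate}
\item[(i)] Under any profile, the utilities from $h$ of the active agents sum to at most $\ell\, s(h)$.
\item[(ii)] An arrival leaves the share unchanged in expectation.
\item[(iii)] If $t<n$ and $\ell\ge2$, assigning an award other than the leader strictly increases the share.
\end{enumerate}
\end{observation}

\begin{proof}
(i) The $j^{th}$ best award obtained by the active agents, if there is one, has rank at least $r_j$. It is beaten by $j-1$ of their awards, and by the $r_j-j$ already assigned awards of rank less than $r_j$. So it contributes at most $e_{r_j}$.

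(ii) An arrival reveals information but does not change the pot.

(iii) The award is not $y_1$. So $\Pr[y_1\text{ is unassigned}]$, which is positive as $t<n$, stays the same while $\ell$ drops. By \eqref{eq:coord}, $s_1$ increases.
\end{proof}

It remains to see what happens when the leader is assigned.

\begin{lemma}\label{lem:split}
Let $t<n$ and $\ell\ge2$, and suppose that the leader is available. Let $R$ be its rank, let $b=\E[e_{\min(R,\ell)}]$, and let $s'$ be the share that results from assigning it. An agent who receives the leader in this round has utility at least $b$, and
\begin{equation}\label{eq:split}
\ell\, s=b+(\ell-1)\,s'.
\end{equation}
The rules require selecting the leader if $b\succ s$, require passing if $b\prec s$, and allow both if $b=s$.
\end{lemma}

\begin{proof}
No award better than the leader has been assigned. Its recipient is therefore beaten by at most $\min(R-1,\ell-1)$ agents. If $R\le\ell$, the assignment removes $R$ from the pot. If $R>\ell$, it changes the pot from $\{1,\ldots,\ell\}$ to $\{1,\ldots,\ell-1\}$. In both cases the pot loses $\min(R,\ell)$, which gives \eqref{eq:split}.

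Since $b_1=t/n$ and $s_1=1/\ell$, the last claim holds when $t\ne n/\ell$. Let $t=n/\ell$. If $t=1$, then $\ell=k=n$ and $b=s=u$. Otherwise, let $q$ be the probability that $y_2$ is already assigned, so that $\ell s_2=1-q$.
\begin{itemize}
\item If $\ell=2$, then $b=\frac12(e_1+e_2)\succeq s$. Equality holds exactly when $q=0$, that is, when the second best award so far is available.
\item If $\ell\ge3$, then $\ell b_2=\ell\cdot\frac tn\cdot\frac{n-t}{n-1}=1-\frac{t-1}{n-1}$. As the leader is available, $y_2$ can have been assigned only if both $y_1$ and $y_2$ have arrived. Hence $q\le\frac tn\cdot\frac{t-1}{n-1}<\frac{t-1}{n-1}$, and $b\prec s$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:share}
If agent $i$ is active at $h$ and $S_i\in\cS$, then $p^i(S_i,S_{-i}\mid h)\succeq s(h)$ for every $S_{-i}$. The inequality is strict if, with positive probability, another active agent makes a move at $h$ that the rules forbid.
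\end{lemma}

\begin{proof}
We use induction on $\ell+\max(n-t,0)$. If $\ell=1$, then (R4) gives agent $i$ place $r_1$, as required. Let $\ell\ge2$, and condition on the moves made at $h$. If $i$ is still active at the end of the round, her utility is at least the share at that moment, by induction and Observation \ref{obs:pot}(ii).

\emph{Case 1: $t<n$ and $i$ passes.} Carry out the round's assignments one at a time, starting with the leader if it was selected. In that event $b\preceq s$, because $i$ passed. So $s'\succeq s$ by \eqref{eq:split}, strictly if selecting the leader was forbidden. Every other assignment strictly increases the share, by Observation \ref{obs:pot}(iii). Passing is allowed here, so this accounts for all forbidden moves.

\emph{Case 2: $t<n$ and $i$ is one of $m$ agents who select the leader.} Now $b\succeq s$. By Lemma \ref{lem:split} and Observation \ref{obs:pot}(iii), her utility is at least
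\[
\frac1m\,b+\frac{m-1}{m}\,s'\;=\;s+\frac{\ell-m}{m(\ell-1)}\,(b-s)\;\succeq\; s .
\]
A forbidden move implies $m<\ell$, which gives strictness if $b\succ s$. If $b=s$, a forbidden move selects an award other than the leader. Then $t>1$, so $\ell=2$ by (R3), and $i$ takes first place with certainty.

\emph{Case 3: $t\ge n$.} All ranks are known. Agent $i$ is one of $m$ agents who select $y_{r_1}$, whose recipient takes place $r_1$. If $m<\ell$, her utility strictly exceeds $s$, because the first nonzero coordinate of $s$ is $s_{r_1}=\frac1\ell<\frac1m$. If $m=\ell$, no forbidden move was made, and her utility is at least $\frac1\ell e_{r_1}+\frac{\ell-1}{\ell}\cdot\frac{e_{r_2}+\dots+e_{r_\ell}}{\ell-1}=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Lemma \ref{lem:share} at the initial history.

Suppose that all agents other than $i$ play in $\cS$, and that $i$ is active at $h$. Each active opponent gets at least $s(h)$, so Observation \ref{obs:pot}(i) gives
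\begin{equation}\label{eq:upper}
p^i(S\mid h)\preceq s(h),\qquad\text{strictly if $S_i$ breaks a rule at $h$.}
\end{equation}
For $\ell\ge2$, strictness comes from Lemma \ref{lem:share} applied to an opponent. For $\ell=1$, the agent never does better than place $r_1$, and breaking (R4) means missing that place with positive probability.

This proves the first claim of (c). If $h$ is reached with positive probability, switching to $\sigma$ from $h$ onward strictly increases $p^i(S)$. The result is still at most $u$, by \eqref{eq:upper} at the initial history. This proves the second claim.

For (b), Lemma \ref{lem:share} and \eqref{eq:upper} show that a profile of strategies in $\cS$ gives each active agent exactly $s(h)$ from every $h$, and that no deviation gives more. Conversely, consider an SPE and a history $h$. Each active agent gets at least $s(h)$, as she could switch to $\sigma$, and hence exactly $s(h)$ by Observation \ref{obs:pot}(i). Suppose one of them breaks a rule at $h$. If $\ell=1$, she gets less than $s(h)$, as above. If $\ell\ge2$, another active agent gets more than $s(h)$ by switching to $\sigma$. Both are contradictions.
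\end{proof}

We turn to the welfare. Let $\OPT=y_1+\dots+y_k$.

\begin{theorem}\label{thm:welfare}
If all agents play $\sigma$, the expected total value of the assigned awards is at least $\frac{k}{k+1}\cdot\OPT$.
\end{theorem}

\begin{proof}
All active agents make the same move, so a round assigns at most one award, the best available one. An award assigned before time $n$ is the leader, and nothing is assigned before time $n/k$.

Call $y_1,\ldots,y_k$ the \emph{top} awards. Let $N$ be the number of awards that arrive before all the top awards, and let $A$ be the number of awards assigned by time $N$. After time $N$ only top awards are assigned: the leader is a top award, and from time $n$ on, some top award is available as long as an agent is active. Thus the set $G$ of assigned top awards has size $k-A$.

Let $F$ consist of the first $k-A$ top awards to arrive. An award in $G\setminus F$ was assigned while all of $F\setminus G$ was available, so it is better than every award in $F\setminus G$. As $|F|=|G|$, the value of $G$ is at least that of $F$. The prefix $v_1,\ldots,v_N$ determines $A$ and leaves the order of the top awards uniform. Hence the expected value of $F$ is $(1-\E[A]/k)\cdot\OPT$.

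Given $N$, the first $N$ awards are in uniformly random order. For $v_t$ to be assigned by time $N$, the number $d=\max(t,\lceil n/k\rceil)$ must be at most $N$, and $v_t$ must be the best of $v_1,\ldots,v_d$. This has conditional probability at most $1/d\le k/n$. Each of the $n-k$ other awards precedes all the top awards with probability $\frac1{k+1}$. Therefore
\[
\frac{\E[A]}{k}\le\frac{\E[N]}{n}=\frac{n-k}{n(k+1)}\le\frac1{k+1}.\qedhere
\]
\end{proof}

Finally, we compare Theorem \ref{thm:main} with the original statement. The class of strategies in \cite{EFK} allows two departures from $\sigma$: the exception for $\ell=2$ in (R3), and early selection of the leader by a lone agent (who is understood not to pass forever). It is thus contained in $\cS$. Theorem 3.1 there asserts that no strategy outside that class guarantees $u$ or occurs in an SPE. The first example shows that the class must be enlarged. The second shows that, even then, the reachability condition in part (c) cannot be dropped.

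\begin{example}\label{ex:ties}
Let $n=k\ge3$, and modify $\sigma$ to select $v_1$ at time $1$. Alternatively, let $k=2$ and $n\ge4$, and modify $\sigma$ to select $v_2$ at time $3$ if the opponent holds $v_1$ and $v_1<v_2<v_3$; this wins with certainty. Neither strategy is in the class of \cite{EFK}. Both are in $\cS$, so both guarantee $u$ and occur in an SPE.
\end{example}

\begin{example}\label{ex:offpath}
Let $k=2$ and $n\ge3$. Modify $\sigma$ to select $v_2$ at time $2$ whenever the opponent took $v_1$ at time $1$. This breaks (R4) when $v_2<v_1$. Yet if the opponent takes $v_1$ at time $1$, the agent's utility is exactly $(\frac12,\frac12)$, and otherwise she is playing $\sigma$. So the modified strategy still guarantees $u$.
\end{example}

\section{Discussion and Future Directions}
\label{sec:future}

The proof identifies the equilibrium utility in every subgame, in all $k$ coordinates: it is the distribution of a uniformly random element of the pot. By \eqref{eq:coord}, the formulas in Lemma 3.1 of \cite{EFK} are the probabilities that $y_1$ and $y_2$ are unassigned, divided by $\ell$. Two questions suggest themselves.
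\begin{itemize}
\item Equal shares rely on a uniform lottery. Is there a notion of unequal shares that describes the equilibria under ranked or weighted tie-breaking?
\item The worst-case relative loss in welfare is $\Omega(1/k)$ by an example in \cite{EFK}, and at most $\frac1{k+1}$ by Theorem \ref{thm:welfare}. What is its exact value for each $k$?
\end{itemize}

\end{document}
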